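\documentclass[a4paper,UKenglish]{lipics-v2019}

\usepackage{mathtools,tikz}

\title{A Short Hardness Proof for the Lower Bound Fr\'echet Distance}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Computational geometry}
\keywords{Fr\'echet distance, uncertain curves, NP-hardness}
\hideLIPIcs
\nolinenumbers

\newcommand*{\concat}{\mathbin{\Vert}}
\newcommand*{\fr}{d_\mathrm{F}}
\newcommand*{\frmin}{\fr^{\,\min}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\U}{\mathcal{U}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\norm}[1]{\lVert #1\rVert}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\maketitle

\begin{abstract}
An \emph{uncertain curve} specifies a region for each of its vertices.
Buchin, Fan, L\"offler, Popov, Raichel, and Roeloffzen proved that it is NP-hard to decide whether
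the vertices can be placed so that the continuous Fr\'echet distance to a given polygonal curve is
at most a threshold.
Their result holds even for congruent vertical segments at a common height, with a fixed horizontal
distance between consecutive ones.

We give a shorter proof of this theorem, with all its restrictions.
The polygonal curve makes one six-vertex loop per input number, and the uncertain curve zigzags
between two fixed segments.
The zigzag can follow only $k$ of the loops, and these form the chosen subset, so the reduction
needs no choice gadget and no synchronisation.
The same polygonal curve also shows hardness when the regions are congruent disks.
\end{abstract}

\section{Introduction}\label{sec:intro}
In this paper we revisit the complexity of comparing curves whose vertices are not known exactly.
A measured location is often better described by a region than by a point.
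A trajectory then becomes a sequence of regions, and each choice of one point per region gives a
possible curve, called a \emph{realisation}.
The \emph{lower bound Fr\'echet distance} to a second curve is the smallest Fr\'echet distance that
a realisation can achieve.
Buchin et al.~\cite{buchin:2020} showed that computing it is NP-hard in the plane, already for very
regularly placed vertical segments.
Our aim is a simple proof of that theorem; we do not treat their results on the upper bound and the
expected distance.

\subsection{Previous Work}
\subparagraph*{Fr\'echet distance under uncertainty:}
For precise curves, Alt and Godau~\cite{alt:1995} compute the Fr\'echet distance in near-quadratic
time.
The lower bound problem remains polynomial for the discrete Fr\'echet distance~\cite{ahn:2012}, and
for the continuous distance if the regions are finite sets~\cite{buchin:2020} or the curves lie in
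one dimension~\cite{buchin:2023}.

The hardness proof of Buchin et al.~\cite[Section~3.2]{buchin:2020} is the closest work to ours, and
the only proof of the theorem that we know.
It reduces \textsc{Subset-Sum} to an intermediate problem on curves through prescribed points.
Each number then gets a composite gadget of 24 vertices, which is matched to three edges of the
realisation and makes the middle one pass through one of two points.
Further gadgets separate these choices and fix the endpoints.
Each direction of the proof needs a lemma about the composite gadget, followed by a global argument
that aligns the gadgets with the edges.

\subparagraph*{Reductions by projection:}
Buchin, Driemel, and Speckmann~\cite{buchin:2014} store a partial sum in the position of a vertex on
a segment, and pass it on by forcing the next edge through a point.
They force the point by a \emph{twist,} in which the other curve backtracks by twice the threshold,
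and they remove small errors by scaling.
Related constructions appear for curve simplification~\cite{kerkhof:2019} and for a bounded number
of shortcuts~\cite{conradi:2022}.
We use all of these ideas.
Our \emph{pin} is a tilted, one-edge twist, and we take from Buchin et al.~\cite{buchin:2020} the
idea of adding numbers by point reflections between equally spaced vertical segments.

\subsection{Our Contributions}
We change the way in which the subset is chosen.
Our polygonal curve $\pi$ runs through $n$ nearly identical loops, and the uncertain curve goes back
and forth between two short segments.
Each of its $k$ leftward edges must follow one loop, which adds the number of that loop to the
current height.
The rightward edges can wait near the origin while $\pi$ completes any number of loops.
Thus the Fr\'echet matching itself selects $k$ of the $n$ numbers.

Since every alignment of the two curves encodes a subset, we never have to force a particular one.
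This removes the composite gadget, its case analysis, and the synchronisation argument; we also need
no intermediate curve problem.
What remains is two one-edge gadgets, a telescoping sum, and a two-row table that describes the
matching.
The price is that one gadget is only accurate up to a small error, which vanishes by integrality.
See Table~\ref{tab:compare} for a comparison.

We obtain the full theorem, using only two distinct segments (Theorem~\ref{thm:main}).
A few more lines give hardness for disks (Corollary~\ref{cor:disks}).
That entry is left open in the table of results of Buchin et al.~\cite{buchin:2020}, and we are not
aware of an earlier proof.
Like the original, our reduction shows NP-hardness in the weak sense.

\begin{table}
\centering
\caption{The two reductions, for an instance with $n$ numbers.}
\begin{tabular}{l | c c}
\hline
& Buchin et al.~\cite{buchin:2020} & this paper\\
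\hline
vertices of the precise curve & $31n + 10$ & $6n + 4$\\
vertices of the uncertain curve & $4n + 1$ & $2k + 2$, with $k \leq n$\\
distinct regions & $2n + 1$ & $2$\\
shape of the regions & segments & segments or disks\\
\hline
\end{tabular}
\label{tab:compare}
\end{table}

\section{Preliminaries}\label{sec:notation}
We work in the Euclidean plane and write $a \cdot b$ for the inner product.
The \emph{height} of a point is its $y$-coordinate, and $[n] = \{1, \dots, n\}$.

\subsection{Curves and Fr\'echet Distance}
A \emph{polygonal curve} $\langle a_1, \dots, a_n\rangle$ joins the given vertices by directed edges,
and $\concat$ concatenates vertex sequences.
A \emph{matching} of two curves is a pair of continuous non-decreasing traversals of them, from
start to end, over a common time interval.
Two points are \emph{matched} if they are visited at the same time.
The \emph{width} of a matching is the largest distance between matched points, and the
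\emph{Fr\'echet distance} $\fr$ is the infimum of the widths.
For polygonal curves this infimum is attained~\cite{alt:1995}.

\subsection{Uncertain Curves}
An \emph{uncertain curve} $\U$ is a sequence of compact regions.
We write $\sigma \Subset \U$ if $\sigma$ is a \emph{realisation} of $\U$, that is, a polygonal curve
with one vertex from each region, in order.
For a polygonal curve $\pi$, let $\frmin(\pi, \U) = \min_{\sigma \Subset \U} \fr(\pi, \sigma)$.

\section{Hardness Results}\label{sec:hardness}
In this section, we first give the construction, then prove its correctness for segments, and
finally extend it to disks.
The two problems involved are the following.

\begin{problem}
\textsc{Lower Bound Continuous Fr\'echet:} For a polygonal curve $\pi$, an uncertain curve $\U$, and
$\delta > 0$, decide whether $\frmin(\pi, \U) \leq \delta$.
\end{problem}

\begin{problem}
\textsc{Sized Subset-Sum:} For integers $0 < s_1 < \dots < s_n \leq \tau$ and $k \in [n]$, decide
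whether some $I \subseteq [n]$ has $\abs{I} = k$ and $\sum_{i \in I} s_i = \tau$.
\end{problem}

The latter is NP-hard by the standard encoding of Karp~\cite{karp:1972}.
Indeed, it is NP-hard to decide whether $k$ out of $n$ given distinct triples partition $[3k]$
(\textsc{Exact Cover by 3-Sets}~\cite{garey:1979}).
Encode a triple $T$ as $\sum_{j \in T} (k + 1)^j$, and let $\tau = \sum_{j \in [3k]} (k + 1)^j$.
Adding $k$ of these distinct numbers causes no carry in base $k + 1$, so the sum is $\tau$ exactly
if the triples form a partition.

\subsection{Construction}
Given an instance of \textsc{Sized Subset-Sum}, set
\[\delta = 10\,,\qquad h = \frac{1}{3(k + 1)\tau}\,,\qquad \eps = (k + 1)h^2\,.\]
Note that $h \leq 1/6$, $h^2 \leq \eps$, and $3\eps\tau = h$.

\subparagraph*{The uncertain curve:}
Let $V^\pm = \{\pm 18\} \times [-h, h]$, and let $\U = \langle V^-, V^+, \dots, V^-, V^+\rangle$
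consist of $2k + 2$ regions.
A realisation $\sigma = \langle\sigma_0, \dots, \sigma_{2k + 1}\rangle$ has edges
$e_j = \sigma_{j - 1}\sigma_j$, which go to the right for odd $j$ and to the left for even $j$.
We call a segment \emph{flat} if its slope is at most $h/17$ in absolute value.
Every $e_j$ is flat, and its midpoint lies on the $y$-axis.

\subparagraph*{The precise curve:}
Define the points
\[u = (6, 8)\,,\qquad r = (9, 0)\,,\qquad z = (0, 10 - h^2)\,,\qquad p_i = (0, 3\eps s_i)\,.\]
The \emph{loop} of $s_i$ is $\lambda_i = \langle r, p_i - u, p_i + u, -r, z, -z\rangle$ (see
Figure~\ref{fig:loop}), and
\[\pi = \langle(-18, -10 - h), z, -z\rangle \concat \lambda_1 \concat \dots \concat \lambda_n
\concat \langle(18, -10 - h)\rangle\,.\]
We call the edge from $p_i - u$ to $p_i + u$ the $i$th \emph{pin,} and each edge from $z$ to $-z$ a
\emph{gate}.

\begin{figure}
\centering
\begin{tikzpicture}[scale=.22,>=stealth]
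\draw[olive,very thick] (-18, -1.5) -- (-18, 1.5) node[above] {$V^-$};
\draw[olive,very thick] (18, -1.5) -- (18, 1.5) node[above] {$V^+$};
\draw[gray,->] (9, 0) -- (-6, -7);
\draw[red,very thick,->] (-6, -7) -- (6, 9);
\draw[gray,->] (6, 9) -- (-9, 0);
\draw[gray,->] (-9, 0) -- (0, 9.8);
\draw[blue,very thick,->] (0, 9.8) -- (0, -9.8);
\draw[gray,dashed,->] (0, -9.8) -- (9, 0);
\fill (9, 0) circle[radius=.25] node[right] {$r$}
      (-9, 0) circle[radius=.25] node[left] {$-r$}
      (-6, -7) circle[radius=.25] node[left] {$p_i - u$}
      (6, 9) circle[radius=.25] node[right] {$p_i + u$}
      (0, 9.8) circle[radius=.25] node[above] {$z$}
      (0, -9.8) circle[radius=.25] node[below] {$-z$}
      (0, 1) circle[radius=.25] node[right] {$p_i$};
\end{tikzpicture}
\caption{The loop $\lambda_i$, with its pin in red and its gate in blue.
The dashed edge leads to the next loop.
The height of $p_i$ and the lengths of $V^\pm$ are exaggerated.}
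\label{fig:loop}
\end{figure}

A pin has length exactly $2\delta$, and it forces a leftward edge through its midpoint.
A gate is slightly shorter than $2\delta$.
It holds an edge within $O(h^2)$ of the origin vertically, but leaves room of order $h$
horizontally.
A rightward edge will use this room to get past the pins that are not selected.

\begin{lemma}\label{lem:gadgets}
Let $e$ be a flat directed segment.
\begin{enumerate}[(i)]
\item If $e$ goes to the left and part of it is matched to the $i$th pin with width at most $10$,
then $e$ passes through $p_i$.
\item If part of $e$ is matched to a gate with width at most $10$, then the line through $e$ meets
the $y$-axis at a height $c$ with $\abs{c} \leq 2h^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let the part run from $a$ to $b$.
As $e$ is flat and goes to the left, $(b - a) \cdot u \leq 0$.
Expand $\norm{a - p_i + u}^2 \leq 100$ and $\norm{b - p_i - u}^2 \leq 100$ using $\norm{u} = 10$,
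and add the results:
\[\norm{a - p_i}^2 + \norm{b - p_i}^2 \leq 2(b - a) \cdot u \leq 0\,.\]
Hence $a = b = p_i$.

(ii) Let the line be $y = c + \mu x$.
The further of $z$ and $-z$ is at distance $(10 - h^2 + \abs{c}) / \sqrt{1 + \mu^2}$ from it, and
this is at most $10$.
Since $\sqrt{1 + \mu^2} \leq 1 + \mu^2/2$, we get $\abs{c} \leq h^2 + 5\mu^2 \leq 2h^2$.
\end{proof}

\subsection{Reduction for Line Segments}
We first read off a subset from a realisation.

\begin{lemma}\label{lem:sound}
If $\frmin(\pi, \U) \leq 10$, then the instance of \textsc{Sized Subset-Sum} has a solution.
\end{lemma}
\begin{proof}
Fix $\sigma \Subset \U$ and a matching with $\pi$ of width at most $10$.
The curve $\pi$ begins and ends at height $-10 - h$, so $\sigma$ begins and ends at height $-h$.

Gates and pins alternate along $\pi$, and they lie in the strip $\abs{x} \leq 6$.
The pieces of $\pi$ that remain are of two kinds: those that lead into a gate have $x \leq 6$, and
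those that follow a gate have $x \geq -6$.
So a subcurve of $\pi$ from $x < -6$ to $x > 6$ contains a whole gate, and a subcurve from $x > 6$
to $x < -6$ contains a whole pin.
The vertices of $\sigma$ are matched alternately to points with $x < -6$ and with $x > 6$.
Therefore, every rightward edge of $\sigma$ covers a gate, and every leftward edge covers a pin.
Choose one such pin per leftward edge.
The subcurves matched to different edges do not overlap, so the indices of these pins form a set $I$
of size $k$.

Let $c_j$ be the height of the midpoint of $e_j$, that is, the mean of the heights of
$\sigma_{j - 1}$ and $\sigma_j$.
In the alternating sum of the $c_j$ only the first and the last vertex survive, so
\begin{equation}\label{eq:telescope}
\sum_{j \text{ even}} c_j - \sum_{j \text{ odd}} c_j = h = 3\eps\tau\,.
\end{equation}
By Lemma~\ref{lem:gadgets}, the first sum is $3\eps\sum_{i \in I} s_i$, and the second is at most
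$2(k + 1)h^2 = 2\eps$ in absolute value.
Thus the integers $\sum_{i \in I} s_i$ and $\tau$ differ by at most $2/3$, and they are equal.
\end{proof}

For the converse, we show that a rightward edge can skip loops.

\begin{lemma}\label{lem:complete}
If the instance of \textsc{Sized Subset-Sum} has a solution, then $\frmin(\pi, \U) \leq 10$.
\end{lemma}
\begin{proof}
Let $I = \{i_1 < \dots < i_k\}$ be a solution, and let $o$ be the origin.
Start at $\sigma_0 = (-18, -h)$, and obtain the further vertices of $\sigma$ by reflecting
successively in $o, p_{i_1}, o, \dots, p_{i_k}, o$.
Then $\sigma_{2j}$ has height $-h + 6\eps(s_{i_1} + \dots + s_{i_j})$, and
$\sigma_{2j + 1} = -\sigma_{2j}$.
As $6\eps\tau = 2h$, we have $\sigma \Subset \U$ and $\sigma_{2k + 1} = (18, -h)$.

We give each vertex of $\pi$ a \emph{partner} on $\sigma$.
For $i \notin I$, let $j$ be the number of elements of $I$ below $i$, and let $w_i^\pm$ be the point
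of the rightward edge $e_{2j + 1}$ with $x$-coordinate $\eps(4s_i \pm 1)$.
The first three vertices of $\pi$ get $\sigma_0$, $o$, $o$ on $e_1$, and the last one gets
$\sigma_{2k + 1}$.
For the loop $\lambda_i$, the partners are as follows, with $p_i$ taken on $e_{2j}$ and $o$ on
$e_{2j + 1}$.
\[\begin{array}{c | c c c c c c}
& r & p_i - u & p_i + u & -r & z & -z\\
\hline
i = i_j & \sigma_{2j - 1} & p_i & p_i & \sigma_{2j} & o & o\\
i \notin I & w_i^- & w_i^- & w_i^+ & w_i^+ & w_i^+ & w_i^+
\end{array}\]
The partners appear in order along $\sigma$, because $0 < 4s_1 - 1 < 4s_1 + 1 < 4s_2 - 1 < \cdots$.
They include all vertices of $\sigma$, so $\sigma$ is straight between consecutive partners.
We match each edge of $\pi$ linearly to the segment between the partners of its endpoints.
By convexity, it suffices to check that each vertex is within distance $10$ of its partner.

This is immediate except in the row $i \notin I$.
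There, write $w_i^\pm = (x, y)$ and $d = w_i^\pm - p_i$.
We have $0 < x \leq 5\eps\tau \leq 2h$, and $\abs{y} \leq h^2/8$, since the edge is flat and
contains $o$.
So $(x, y)$ is within distance $9 + 3h < 10$ of both $r$ and $-r$, and its squared distance to
either of $z$ and $-z$ is at most
\[4h^2 + (10 - h^2/2)^2 = 100 - 6h^2 + h^4/4 < 100\,.\]
Finally, both coordinates of $d$ are at most $2h$ in absolute value, and
$d \cdot u = 6\eps(4s_i \pm 1) + 8(y - 3\eps s_i) = \pm 6\eps + 8y$.
Using $h^2 \leq \eps$, we obtain
\[\norm{w_i^\pm - (p_i \pm u)}^2 = 100 + \norm{d}^2 - 12\eps \mp 16y
\leq 100 + 8h^2 - 12h^2 + 2h^2 < 100\,.\qedhere\]
\end{proof}

\begin{theorem}\label{thm:main}
\textsc{Lower Bound Continuous Fr\'echet} is NP-hard in the plane.
This holds even if all regions are vertical segments of the same length and at the same height, and
all pairs of consecutive regions are at the same horizontal distance.
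Moreover, two distinct segments suffice.
\end{theorem}
\begin{proof}
The curves $\pi$ and $\U$ have $O(n)$ vertices, with rational coordinates of $O(\log(k\tau))$ bits,
so they can be built in polynomial time.
The regions alternate between $V^-$ and $V^+$, which are horizontal translates of each other.
Lemmas~\ref{lem:sound} and~\ref{lem:complete} show that the reduction from \textsc{Sized Subset-Sum}
is correct.
\end{proof}

\subsection{Reduction for Disks}
The regions are so small that moving a vertex sideways changes the heights only to second order.

\begin{corollary}\label{cor:disks}
\textsc{Lower Bound Continuous Fr\'echet} is NP-hard when the regions are disks of equal radius.
\end{corollary}
\begin{proof}
Keep $\pi$, and replace $V^\pm$ by the disk of radius $h$ centred at $(\pm 18, 0)$.
The regions have grown, so Lemma~\ref{lem:complete} still holds.
In the proof of Lemma~\ref{lem:sound}, the vertices of $\sigma$ still have $\abs{x} > 16$ and heights
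in $[-h, h]$, and the edges are still flat, as $2h / (36 - 2h) \leq h/17$.
So we obtain $I$ and~\eqref{eq:telescope} as before.
The midpoint of $e_j$ now has $\abs{x} \leq h$, so $c_j$ differs by at most $h^2/17$ from the height
at which $e_j$ crosses the $y$-axis.
Hence, by Lemma~\ref{lem:gadgets},
\[3\eps\,\Bigl\lvert\sum_{i \in I} s_i - \tau\Bigr\rvert \leq 2\eps + (2k + 1)h^2/17 < 3\eps\,,\]
and $I$ is again a solution.
\end{proof}

\end{document}
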